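\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Set}[2]{\{{#1}~\vert~{#2}\}}
\newcommand{\seq}[2]{\langle{#1}~\vert~{#2}\rangle}
\newcommand{\HH}[1]{\mathrm{H}_{#1}}
\newcommand{\On}{\mathrm{Ord}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\KK}{\mathrm{K}^{DJ}}
\newcommand{\po}{\mathbb{P}}
\newcommand{\uhr}{\upharpoonright}

\title{On $\Sigma_1$-Definable Unbounded Subsets of $\omega_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Ben-Neria and L\"ucke proved that a measurable cardinal is equiconsistent with the statement that every infinite set of $\omega_n$'s meets all closed unbounded subsets of $\omega_\omega$ that are $\Sigma_1$-definable from ordinals and elements of $\HH{\omega_\omega}$. We give a short proof of their theorem that makes no use of Prikry forcing. The inner model generated by the critical sequence of a measure has elementary self-embeddings that delete one point of this sequence, and a single application of elementarity replaces the analysis of Prikry names. The argument also gives a stronger conclusion: every unbounded subset of $\omega_\omega$ with a definition of this form is unbounded in almost every $\omega_n$.
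\end{abstract}

\maketitle


\section{Introduction}\label{section:Intro}

 A set can be far from stationary and still meet all closed unbounded sets that have a simple definition. In \cite{BL}, Ben-Neria and L\"ucke study this phenomenon for $\Sigma_1$-definitions. As in their paper, a class $X$ is \emph{definable} by a formula $\varphi$ and parameters $\vec{y}$ if $X=\Set{x}{\varphi(x,\vec{y})}$. If $C$ is a set and $\{C\}$ is $\Sigma_1$-definable, then $C$ is $\Sigma_1$-definable from the same parameters.

\begin{definition}[\cite{BL}]
 Let $\kappa$ be an uncountable cardinal and let $R$ be a class. A set $S\subseteq\kappa$ is \emph{$\mathbf{\Sigma}_1(R)$-stationary in $\kappa$} if it meets each closed unbounded $C\subseteq\kappa$ for which $\{C\}$ is $\Sigma_1$-definable from parameters in $R\cup\HH{\kappa}\cup\{\kappa\}$. We omit $R$ if it is empty.
\end{definition}

 At a cardinal of countable cofinality, only the cobounded sets meet all closed unbounded sets. Among the main results of \cite{BL} is the following theorem, which shows that very thin sets can meet all the $\Sigma_1$-definable ones, even at $\omega_\omega$, and determines the strength of this situation. It is the subject of this paper.

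\begin{theorem}[{\cite[Theorem 5.3]{BL}}]\label{theorem:Main}
 Over $\ZFC$, the following four statements have the same consistency strength:
 \begin{enumerate}
  \item\label{item:Main1} A measurable cardinal exists.

  \item\label{item:Main2} All infinite subsets of $\Set{\omega_n}{n<\omega}$ are $\mathbf{\Sigma}_1(\On)$-stationary in $\omega_\omega$.

  \item\label{item:Main3} For some singular cardinal $\kappa$ of countable cofinality, some set of cardinals is $\mathbf{\Sigma}_1(\On)$-stationary in $\kappa$.

  \item\label{item:Main4} For some singular cardinal $\kappa$ of countable cofinality, some set of cardinals is $\mathbf{\Sigma}_1$-stationary in $\kappa$.
 \end{enumerate}
\end{theorem}

 The main task is to build a model of \eqref{item:Main2}. The proof in \cite{BL}, which is the only earlier one known to us, adds a Prikry sequence and collapses the cardinals between its points. It uses the Prikry property, the capturing of names and normality to stabilize a name for the parameter of a given definition. It then uses the Mathias criterion to build two nested generic extensions in which this definition has different solutions. We need none of these steps. Instead, we force over an inner model, and obtain the following stronger result.

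\begin{theorem}\label{theorem:Reflection}
 Let $t$ be the set of the first $\omega$ critical points in the iteration of a normal measure. Then $L[t]$ has a generic extension in which the following holds: if an unbounded set $X\subseteq\omega_\omega$ is $\Sigma_1$-definable from parameters in $\HH{\omega_\omega}\cup\On$, then $\sup(X\cap\omega_n)=\omega_n$ for all but finitely many $n<\omega$.
\end{theorem}

 Here $X$ need not be closed, and $\{X\}$ need not be $\Sigma_1$-definable. The idea of the proof is as follows. The $n$-th ultrapower map $j_n$ embeds $L[t]$ into itself and deletes the $n$-th point of $t$. If $\po$ is the product of all collapses below $\sup(t)$ that avoid $t$, then deleting a point only adds factors, and so $\po$ is a factor of $j_n(\po)$. A $\Sigma_1$-statement about $j_n(a)$ that is forced by $\po$ is therefore forced by $j_n(\po)$. By elementarity, $\po$ forces the same statement about $a$.

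 Several ingredients come from earlier work. The combination of $\Sigma_1$-upwards absoluteness with a homogeneous product that grows when a point is deleted is due to Ben-Neria and L\"ucke, and our partial order is a variant of theirs. Such products go back to Kunen's universal collapse \cite{KunenSat} and Shioya's Easton collapse \cite{Shioya}. The use of critical sequences in place of Prikry sequences originates with Bukovsk\'y \cite{Bukovsky} and Dehornoy \cite{Dehornoy}, and is developed systematically by Hayut \cite{Hayut}, although we do not use their theorems. The facts about iterations in Lemma \ref{lemma:Shift} are folklore. The new step is Lemma \ref{lemma:Transfer}. For the lower bound, we follow the strategy of \cite{BL} and quote the same facts about the core model, but we do without the comparison argument of {\cite[Lemma 3.1]{BL}}. No result of \cite{BL} is used in our proofs.

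 Section \ref{section:Prelim} introduces the embeddings and the partial order. Section \ref{section:Core} contains the core model argument. Both theorems are proved in Section \ref{section:Equi}, and Section \ref{section:Open} states a question about uncountable cofinalities.


\section{Preliminaries about critical sequences and collapses}\label{section:Prelim}

\subsection{The critical sequence}

 Let $U_0$ be a normal measure on a cardinal $\kappa_0$. Starting with $M_0=V$, let $j_n:M_n\longrightarrow M_{n+1}$ be the ultrapower embedding of $M_n$ given by $U_n$, and set $U_{n+1}=j_n(U_n)$ and $\kappa_{n+1}=j_n(\kappa_n)$. In this section and in Section \ref{section:Equi}, we write
 $$t ~ = ~ \Set{\kappa_n}{n<\omega}, \qquad \kappa ~ = ~ \sup(t), \qquad N ~ = ~ L[t].$$
 Thus $N$ is the least inner model of $\ZFC$ that has $t$ as an element.

\begin{lemma}\label{lemma:Shift}
 The following statements hold:
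 \begin{enumerate}
  \item\label{item:Shift1} Each $j_n$ restricts to an elementary embedding of $N$ into $N$ that is the identity on $N\cap V_{\kappa_n}$. It sends $\kappa_i$ to $\kappa_{i+1}$ for all $i\geq n$, and $t$ to $t\setminus\{\kappa_n\}$.

  \item\label{item:Shift2} Each $\kappa_n$ is a Mahlo cardinal in $N$.

  \item\label{item:Shift3} Each ordinal is fixed by all but finitely many $j_n$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 The part of the iteration from stage $n$ on is definable in $M_n$ from $U_n$, by a definition that does not depend on $n$. Hence $\seq{\kappa_{n+k}}{k<\omega}$ belongs to $M_n$, and $j_n$ maps it to $\seq{\kappa_{n+1+k}}{k<\omega}$. Since $j_n$ has critical point $\kappa_n$, we get $t\in M_n$ and $j_n(t)=t\setminus\{\kappa_n\}$. So $N\subseteq M_n$, and $j_n$ embeds $L[t]$ elementarily into $L[t\setminus\{\kappa_n\}]=L[t]$. This proves \eqref{item:Shift1}. As $\kappa_n$ is measurable in $M_n$ and Mahloness passes to inner models, \eqref{item:Shift2} follows as well.

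 For \eqref{item:Shift3}, we use a least counterexample, as in the usual proof of Kunen's lemma that an ordinal is moved by only finitely many measurable cardinals \cite{KunenAC}. Suppose that $\gamma$ is the least ordinal moved by infinitely many $j_n$. Every tail of the iteration yields the same ordinal, so one formula defines $\gamma$ from $U_n$ in $M_n$ for all $n$. Then $j_n(\gamma)=\gamma$ for all $n$, a contradiction.
\end{proof}


\subsection{A product of collapses}

 The next definition is made in $N$.

\begin{definition}\label{definition:Collapse}
 For $s\subseteq\kappa$, let $D_s$ be the set of triples $\langle\delta,\alpha,\xi\rangle$ such that $\delta$ is an infinite regular cardinal, $\xi<\delta\leq\alpha<\kappa$ and $s\cap(\delta,\alpha]=\emptyset$. For $D\subseteq D_\emptyset$, let $\po(D)$ consist of the partial functions $p$ on $D$ such that
 \begin{itemize}
  \item $p(\delta,\alpha,\xi)\in\alpha$ for all $\langle\delta,\alpha,\xi\rangle\in\mathrm{dom}(p)$, and

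  \item for each infinite regular $\lambda$, fewer than $\lambda$ triples in $\mathrm{dom}(p)$ have $\delta\leq\lambda$,
 \end{itemize}
 ordered by reverse inclusion. Set $\po=\po(D_t)$ and $\po_n=\po(D_t\cap V_{\kappa_n})$.
\end{definition}

 The second clause is the usual Easton support condition. It is preserved by restrictions and finite unions. So, for $D'\subseteq D$, restriction gives an isomorphism
 \begin{equation}\label{equation:Factor}
  \po(D) ~ \cong ~ \po(D')\times\po(D\setminus D'). \tag{$*$}
 \end{equation}
 We verify two standard properties of such products. The first is homogeneity.

\begin{lemma}\label{lemma:Homogeneous}
 In $N$, let $D'\subseteq D_t$ and let $\sigma$ be a sentence of the forcing language that mentions only $\po(D')$-names. If $p\Vdash_\po\sigma$, then $p\uhr D'\Vdash_\po\sigma$.
\end{lemma}

\begin{proof}
 Otherwise, some $q\supseteq p\uhr D'$ forces $\neg\sigma$. Let $\pi$ be the automorphism of $\po$ that interchanges the values $p(d)$ and $q(d)$ at each coordinate $d$ where both are defined and differ. No such $d$ lies in $D'$, so $\pi$ fixes all $\po(D')$-names. Then $\pi(p)$ forces $\sigma$ and is compatible with $q$, a contradiction.
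\end{proof}

 For the second, recall \emph{Easton's Lemma} (see \cite[Section 5]{Cummings}): if $\mu$ is regular and uncountable, and we force with the product of a $\mu$-c.c. partial order and a ${<}\mu$-closed one, then every sequence of ordinals of length less than $\mu$ in the extension lies in the extension by the first factor. In particular, $\mu$ stays regular.

\begin{lemma}\label{lemma:Cardinals}
 Let $G$ be $\po$-generic over $N$ and let $n<\omega$. Then $\po_n\subseteq V_{\kappa_n}$, all bounded subsets of $\kappa_n$ in $N[G]$ lie in $N[G\cap\po_n]$, and $\kappa_n=\omega_{n+1}^{N[G]}$.
\end{lemma}

\begin{proof}
 Work in $N$ and set $\mu=\kappa_n$. The support condition gives $p\uhr V_\lambda\in V_\lambda$ for all $p\in\po$ and all inaccessible $\lambda$. In particular, $\po_n\subseteq V_\mu$. Let $\seq{p_\lambda}{\lambda<\mu}$ be a sequence in $\po_n$. As $\mu$ is Mahlo, Fodor's Lemma shows that $p_\lambda\uhr V_\lambda$ is constant on a stationary set of inaccessible $\lambda$. If $\lambda<\lambda'$ lie in this set and $p_\lambda\in V_{\lambda'}$, then $p_\lambda$ and $p_{\lambda'}$ are compatible. So $\po_n$ is $\mu$-c.c.

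 Since $\mu\in t$, every triple in $D_t\setminus V_\mu$ has $\delta\geq\mu$, and hence $\po(D_t\setminus V_\mu)$ is ${<}\mu$-closed. By \eqref{equation:Factor} and Easton's Lemma, we get the claim about bounded subsets, and all elements of $t$ remain cardinals in $N[G]$.

 Finally, if $\delta\in t\cup\{\omega\}$ and $\delta\leq\alpha<\min(t\setminus(\delta+1))$, then $\xi\mapsto(\bigcup G)(\delta,\alpha,\xi)$ maps $\delta$ onto $\alpha$ by genericity. So $N[G]$ has no other uncountable cardinals below $\kappa$.
\end{proof}


\section{Definability in the Dodd-Jensen core model}\label{section:Core}

 In this section, $\kappa$ is an arbitrary uncountable cardinal. We use three published facts about the Dodd-Jensen core model $\KK$.

\begin{fact}\label{fact:K} ${}$
 \begin{enumerate}
  \item\label{item:K1} (\cite{DJ}) If no inner model has a measurable cardinal, then every set $x$ of ordinals is a subset of some $y\in\KK$ with $\vert y\vert\leq\vert x\vert+\aleph_1$.

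  \item\label{item:K2} (See the proof of {\cite[Lemma 4.13]{Luecke}}.) In $V$, the class $\KK$ is $\Sigma_1$-definable from $\kappa$.

  \item\label{item:K3} ({\cite[Lemmas 1.7 and 2.3]{LS}}) In $\KK$, there is a well-ordering $\lhd$ of $\mathcal{P}(\kappa)$ whose set $I$ of proper initial segments is $\Sigma_1$-definable from $\kappa$.
 \end{enumerate}
\end{fact}

 A $\Sigma_1$-statement holds in $\KK$ if and only if it holds in a transitive element of $\KK$ that contains its parameters. So, by \eqref{item:K2}, the set $I$ is also $\Sigma_1$-definable from $\kappa$ in $V$.

\begin{lemma}\label{lemma:Lower}
 Suppose that no inner model has a measurable cardinal and that $\kappa$ has countable cofinality. Then no set of cardinals is $\mathbf{\Sigma}_1$-stationary in $\kappa$.
\end{lemma}

\begin{proof}
 Call a subset of $\kappa$ \emph{short} if it is unbounded in $\kappa$ and has order type less than $\kappa$. This is a $\Delta_1$-property in the parameter $\kappa$. Since $\kappa>\omega_1$, Fact \ref{fact:K}\eqref{item:K1} yields a short set in $\KK$, and hence infinitely many. Let $b$ be the $\lhd$-least one. It is the unique $x$ such that some element of $I$ has $x$ as its only short member. Therefore $\{b\}$ is $\Sigma_1$-definable from $\kappa$.

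 Let $\seq{\beta_\xi}{\xi<\lambda}$ be the increasing enumeration of $b$. Then $\lambda<\kappa$ has countable cofinality, so it has a cofinal subset $a\in\HH{\kappa}$ of order type $\omega$. The set
 $$C ~ = ~ \Set{\omega+\beta_\xi+1}{\xi\in a}$$
 is cofinal in $\kappa$ and has order type $\omega$, so it is closed unbounded in $\kappa$. It contains no cardinals, and $\{C\}$ is $\Sigma_1$-definable from $\kappa$ and $a$.
\end{proof}


\section{The equiconsistency result}\label{section:Equi}

 We return to the setting of Section \ref{section:Prelim} and let $G$ be $\po$-generic over $N$. By Lemma \ref{lemma:Cardinals}, we have $\kappa=\omega_\omega^{N[G]}$. The following lemma is the main step. Its proof applies $j_n$ only to the forcing relation of $N$, so no embedding has to be lifted.

\begin{lemma}\label{lemma:Transfer}
 Let $m<n<\omega$, let $z\in N[G]$ be a bounded subset of $\kappa_m$, let $a\in N$ and let $\psi$ be a $\Sigma_1$-formula. If $\psi(j_n(a),z)$ holds in $N[G]$, then so does $\psi(a,z)$.
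\end{lemma}

\begin{proof}
 Set $b=j_n(a)$. By Lemma \ref{lemma:Cardinals}, the set $z$ has a nice $\po_m$-name $\dot{z}\subseteq V_{\kappa_m}$ in $N$. By Lemma \ref{lemma:Homogeneous}, there is $p\in G\cap\po_m$ such that, in $N$,
 $$p\Vdash_{\po}\psi(\check{b},\dot{z}).$$
 Since $j_n(t)$ is a cofinal subset of $t$, we have $j_n(\kappa)=\kappa$ and $D_t\subseteq D_{j_n(t)}$. By \eqref{equation:Factor}, it follows that $\po$ is a factor of $j_n(\po)=\po(D_{j_n(t)})$. As $\Sigma_1$-formulas are upwards absolute, we get that, in $N$,
 $$p\Vdash_{j_n(\po)}\psi(\check{b},\dot{z}).$$
 The elementary embedding $j_n\uhr N:N\longrightarrow N$ fixes $p$ and $\dot{z}$, and sends $\check{a}$ to $\check{b}$. Hence $p\Vdash_\po\psi(\check{a},\dot{z})$ holds in $N$. Since $p\in G$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Reflection}]
 Suppose that, in $N[G]$, an unbounded set $X\subseteq\kappa$ is $\Sigma_1$-definable from a finite tuple $\vec{\gamma}$ of ordinals and some $z\in\HH{\kappa}$. Every element of $\HH{\kappa}$ is coded by a bounded subset of $\kappa$, and decoding by the transitive collapse is $\Sigma_1$. We may therefore assume that $z$ is a bounded subset of some $\kappa_m$. By Lemma \ref{lemma:Shift}\eqref{item:Shift3}, all sufficiently large $n$ satisfy $n>m$ and $j_n(\vec{\gamma})=\vec{\gamma}$. We show that $X\cap\kappa_n$ is unbounded in $\kappa_n=\omega_{n+1}^{N[G]}$ for each such $n$.

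 Given $\beta<\kappa_n$, let $i\geq n$ be least with $X\cap(\beta,\kappa_i)\neq\emptyset$. In $N[G]$, the statement that $X$ meets $(\beta,\kappa_i)$ is $\Sigma_1$ in the parameters $\langle\beta,\kappa_i,\vec{\gamma}\rangle$ and $z$. If $i>n$, then
 $$\langle\beta,\kappa_i,\vec{\gamma}\rangle ~ = ~ j_n(\langle\beta,\kappa_{i-1},\vec{\gamma}\rangle),$$
 and Lemma \ref{lemma:Transfer} shows that $X$ meets $(\beta,\kappa_{i-1})$, contrary to the choice of $i$. So $i=n$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Main}]
 Assume \eqref{item:Main1} and work in the model given by Theorem \ref{theorem:Reflection}. Let $C$ be closed unbounded in $\omega_\omega$ and suppose that $\{C\}$ is $\Sigma_1$-definable from parameters in $\HH{\omega_\omega}\cup\On$. Then $C$ is definable in the same way. So all but finitely many $\omega_n$ are limit points of $C$, and hence elements of $C$. Thus \eqref{item:Main2} holds in this model.

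 It is immediate that \eqref{item:Main2} implies \eqref{item:Main3} and that \eqref{item:Main3} implies \eqref{item:Main4}. By Lemma \ref{lemma:Lower}, statement \eqref{item:Main4} implies that \eqref{item:Main1} holds in an inner model.
\end{proof}

\begin{remark}
 The model of \eqref{item:Main2} in \cite{BL} is a generic extension of $V$. This is not needed for Theorem \ref{theorem:Main}, but our argument yields such a model too. The direct limit $M_\omega$ of the iteration is uniformly definable in $M_n$ from $U_n$, so all of our proofs remain valid for $N=M_\omega[t]$. Since $t$ is Prikry generic over $M_\omega$ (see \cite{Bukovsky,Dehornoy}), some partial order forces the conclusion of Theorem \ref{theorem:Reflection} over $M_\omega$. By elementarity, the same is true over $V$.
\end{remark}


\section{Open Problems}\label{section:Open}

 Lemma \ref{lemma:Shift} depends on the fact that $t$ belongs to every $M_n$. This breaks down for longer iterations, because $t\notin M_\omega$. Our method therefore leaves open the following question, which is related to a question about $\omega_{\omega_1}$ in {\cite[Section 6]{BL}}.

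\begin{question}
 Is it consistent that, whenever an unbounded set $X\subseteq\omega_{\omega_1}$ is $\Sigma_1$-definable from parameters in $\HH{\omega_{\omega_1}}\cup\On$, we have $\sup(X\cap\omega_\alpha)=\omega_\alpha$ for all sufficiently large $\alpha<\omega_1$?
\end{question}


\end{document}
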